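\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the gap at 2]{A short proof of the gap at 2 in the local properties problem for difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(n,k,\ell)$ be the least number of positive differences determined by $n$ real numbers, any $k$ of which determine at least $\ell$ positive differences. For even $k$, Das proved that $g(n,k,k^2/4) = O(n^c)$ with $c<2$ independent of $k$, although $g(n,k,k^2/4+1)$ is quadratic in $n$. We give a short proof of this upper bound that uses only linear algebra and the alteration method. It also improves the exponent from $2-2^{-29}$ to $2-2^{-17}$.
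\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on local properties problems}

A local properties problem asks how much variety a large object must have when each of its small parts is required to have a given amount. The model question, due to Erd\H{o}s and Shelah and developed by Erd\H{o}s and Gy\'arf\'as \cite{EG97}, is how many colors are needed on the edges of $K_n$ if any $k$ vertices must span at least $\ell$ colors. For fixed $k$, one wants to know at which values of $\ell$ the order of growth of the answer changes, and how abruptly.

\subsection{A local properties problem for difference sets}

The arithmetic version of the question appears in work of Pohoata and Sheffer \cite{PS19}. As is customary for this problem, $A-A$ denotes the set of \emph{positive} differences of a finite set $A \subseteq \RR$. Put
\[
g(n,k,\ell) = \min\bigl\{\abs{A-A} : A \subseteq \RR,\ \abs{A}=n,\ \abs{B-B} \geq \ell \text{ for all } B \subseteq A \text{ with } \abs{B}=k\bigr\}.
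\]
Asymptotic statements refer to $n \to \infty$, and their implied constants may depend on everything except $n$. The least $\ell$ with $g(n,k,\ell)=\Omega(n^2)$ is called the \emph{quadratic threshold}.

\subsection{Previous work}

Early bounds on $g$ are due to Fish, Pohoata, and Sheffer \cite{FPS20}, to Fish, Lund, and Sheffer \cite{FLS19}, and to Li \cite{Li22}, who began the study of its quadratic threshold. Das \cite{Das23} found that for even $k$ the threshold is $k^2/4+1$. Just below it, that paper gives $g(n,k,k^2/4) \leq n^{2-2/k+o(1)}$, with an exponent that tends to $2$ as $k$ grows.

In a second paper, Das \cite{Das25} showed that the exponent $2-2^{-29}$ works for every even $k$. The proof takes a random subset of a modified Behrend set, and then studies the systems of linear equations that $k$ of its elements can satisfy. Most of the work \cite[Sections 5--8]{Das25} goes into describing how some of these equations can imply another, and how such implications can overlap.

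\subsection{Our result}

We reprove the main theorem of \cite{Das25}, with a better exponent.

\begin{theorem} \label{thm:main}
Let $c = 2-2^{-17}$. For every even $k$,
\[ g\left(n,k,\frac{k^2}{4}\right) = O(n^c). \]
\end{theorem}

The proof is self-contained. It needs no analysis of implications between equations and no Behrend-type construction. We have favored simple arithmetic over a good value of $c$, and we do not treat the companion statement for odd $k$ \cite[Proposition 1.2]{Das25}.

\subsection{Overview}

We keep the framework of \cite{Das23, Das25}. The alteration method gives $n$ integers between $1$ and $\lceil n^c \rceil$ among which no small subset satisfies many independent equations $w+x=u+v$. For a $k$-element subset $B$, the rank $t$ of these equations is at most $(k-1)/c$. Das's baseline inequality
\[ \abs{B-B} \geq \binom{k}{2} - t(t+1) \]
gives $\abs{B-B} \geq k^2/4$ when $t<k/2$, and falls slightly short otherwise. Like \cite{Das25}, we close the gap by examining when this inequality is nearly tight. Our argument has three steps.

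\begin{enumerate}[(1)]
\item We charge each repeated difference to the largest number $x$ in an equation $w+x=u+v$ that causes the repetition. When the equations at $x$ are sorted by their smallest number, they contain a triangular system. This proves the baseline inequality in a few lines. It also improves the inequality enough to finish, unless for some $x$ there are almost $t$ independent equations whose pairs $\{u,v\}$ are disjoint.
\item We extend those equations to a basis. If one of the pairs $\{u,v\}$ meets no other basis equation, then deleting it destroys at least $k-1$ differences. Since $k^2/4-(k-2)^2/4=k-1$, induction applies.
\item If there is no such pair, a count shows that most of the basis is arranged in chains $u_i = x+w_i-w_{i+1}$, in which the $w_i$ can be varied freely. These chains alone supply $t^2 \geq k^2/4$ differences.
\end{enumerate}

Section \ref{sec:setup} reduces the theorem to two lemmas, and Section \ref{sec:random} proves the first. Section \ref{sec:backbone} proves the second, except for Step (3), which is carried out in Section \ref{sec:fans}.

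\section{Setup} \label{sec:setup}

\subsection{Parallelograms and rank}

Let $B$ be a finite set of real numbers, and let $(\be_y)_{y \in B}$ be the standard basis of $\QQ^B$. A \emph{parallelogram} in $B$ is a quadruple of points of $B$ with
\[ w < u \leq v < x \qquad \text{and} \qquad w+x=u+v. \]
We call $w$ its \emph{bottom}, $x$ its \emph{top}, and $u$ and $v$ its \emph{middle points}; the middle points may coincide. Parallelograms record all repeated differences: we have $x-u=v-w>0$ with $v<x$ exactly when $u$ and $v$ are, in some order, the middle points of a parallelogram with bottom $w$ and top $x$.

We identify a parallelogram with the vector $\be_w-\be_u-\be_v+\be_x$. The \emph{rank} $r(B)$ is the dimension of the span of the parallelograms in $B$. By a \emph{basis} we mean a basis of this span that consists of parallelograms.

A map $f$ from $B$ to a vector space over $\QQ$ is a \emph{Freiman homomorphism} if $f(w)+f(x)=f(u)+f(v)$ for every parallelogram (see \cite[Section 5.3]{TV06}). By linearity, it is enough to check this on a basis. For such a map and $p,q \in B$, the number $p-q$ determines $f(p)-f(q)$. Consequently
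\begin{equation} \label{eqn:hom}
f(p)-f(q) \neq \pm\bigl(f(p')-f(q')\bigr) \quad \Longrightarrow \quad \abs{p-q} \neq \abs{p'-q'}.
\end{equation}
Two distinct points $u,v \in B$ form a \emph{removable pair} if the function that equals $1$ at $u$, $-1$ at $v$, and $0$ elsewhere is a Freiman homomorphism.

\subsection{Light sets}

Adapting a definition from \cite{Das23}, we call $B$ \emph{$c$-light} if
\[ \abs{B'} \geq c \cdot r(B')+1 \quad \text{for every nonempty } B' \subseteq B. \]
This property passes to subsets.

\begin{example}
Let $B=\{\pm a_1,\ldots,\pm a_{k/2}\}$, where the $a_i$ are linearly independent over $\QQ$; this is the \emph{star} of \cite{Das25}. Its parallelograms are the sets $\{\pm a_i,\pm a_j\}$ with $i \neq j$. It is $2$-light, it has rank $k/2-1$, and each pair $\{a_i,-a_i\}$ is removable. Its differences are the $k^2/4$ numbers $\abs{2a_i}$ and $\abs{a_i \pm a_j}$ with $i<j$, so Lemma \ref{lem:light} below is sharp.
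\end{example}

\begin{lemma} \label{lem:random}
Fix $k$ and $1<c \leq 2$. For all large $n$, there is an $n$-element set $A \subseteq \{1,\ldots,\lceil n^c \rceil\}$ whose $k$-element subsets are all $c$-light.
\end{lemma}

\begin{lemma} \label{lem:light}
Let $c=2-2^{-17}$. If $B$ is a $c$-light set of even size $k$, then $\abs{B-B} \geq k^2/4$.
\end{lemma}

Theorem \ref{thm:main} follows, since the set $A$ in Lemma \ref{lem:random} has at most $n^c$ differences, and by Lemma \ref{lem:light} each of its $k$-element subsets has at least $k^2/4$.

\section{The random construction} \label{sec:random}

This is the alteration argument of \cite{Das23, Das25}, applied directly to an interval.

\begin{proof}[Proof of Lemma \ref{lem:random}]
Let $N=\lceil n^c \rceil$. Form a random set $R$ by keeping each element of $\{1,\ldots,N\}$ independently with probability $2n/N$. Call a set of size $m$ and rank $t$ \emph{heavy} if $1 \leq m \leq k$ and $m<ct+1$. Only boundedly many pairs $(m,t)$ arise, as $t \leq m \leq k$.

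Fix such a pair. The elements of a set of size $m$ and rank $t$, listed in increasing order, solve a system of $t$ independent equations of the form $y_{i_1}+y_{i_4}=y_{i_2}+y_{i_3}$. There are at most $m^{4t}$ such systems, and each has at most $N^{m-t}$ solutions in $\{1,\ldots,N\}^m$. The expected number of these sets inside $R$ is therefore at most
\[ m^{4t}N^{m-t}\left(\frac{2n}{N}\right)^m = O(n^{m-ct}) = o(n). \]
Delete a point from each heavy subset of $R$. The expected number of surviving points is $2n-o(n)$, so in some outcome at least $n$ survive. Any $n$ of them form a suitable set $A$.
\end{proof}

\section{Backbone of the proof of Lemma \ref{lem:light}} \label{sec:backbone}

The four lemmas of this section hold for arbitrary finite sets $B \subseteq \RR$. Lightness is used only in the induction at the end.

\subsection{The technical lemma}

A \emph{fan} is a linearly independent family of parallelograms with a common top, such that each has two distinct middle points and no two share a middle point. We prove the following in Section \ref{sec:fans}.

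\begin{lemma} \label{lem:fan}
Suppose that $B$ has rank $t \geq 32$, has no removable pair, and contains a fan of size at least $t-t/128$. Then $\abs{B-B} \geq t^2$.
\end{lemma}

\subsection{A baseline bound}

For $x \in B$, let $B_x=\{y \in B : y \leq x\}$, and let $s(x)$ be the number of points that are a middle point of some parallelogram with top $x$. Thus $s(x)$ counts the $u<x$ for which the difference $x-u$ also occurs further to the left in $B$. Every difference has exactly one leftmost occurrence, so
\begin{equation} \label{eqn:count}
\abs{B-B} = \binom{\abs{B}}{2} - \sum_{x \in B} s(x).
\end{equation}
The next two lemmas take the place of \cite[Lemmas 4.1 and 4.5]{Das25}.

\begin{lemma} \label{lem:sort}
For every $x \in B$, we have $s(x) \leq 2r(B_x)$, and $B$ contains a fan of size at least $s(x)-r(B)$.
\end{lemma}

\begin{proof}
List the parallelograms with top $x$ so that their bottoms are nondecreasing. Call a middle point of one of them \emph{new} if it is not a middle point of an earlier one. A new point is larger than all earlier bottoms and smaller than $x$, so it does not occur in any earlier parallelogram at all. Hence the parallelograms that have a new point are linearly independent.

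Suppose that $a$ of them have two new points and $b$ have exactly one. Then $s(x)=2a+b$ and $a+b \leq r(B_x)$, which gives the first assertion. Those with two new points form a fan, of size $a=s(x)-(a+b) \geq s(x)-r(B)$.
\end{proof}

\begin{lemma} \label{lem:baseline}
Let $B$ have size $k \geq 1$ and rank $t$, and write $\max_x s(x)=2t-\delta$. Then
\[ \abs{B-B} \geq \binom{k}{2}-t(t+1)+\frac{\delta^2}{4}. \]
\end{lemma}

\begin{proof}
If $s(x)>0$, then $x$ is the top of a parallelogram, so $r(B_x)>r(B_x \setminus \{x\})$. The ranks $r(B_x)$ of these points are therefore distinct elements of $\{1,\ldots,t\}$. By Lemma \ref{lem:sort}, we have $0 \leq \delta \leq 2t$ and
\[ \sum_{x \in B} s(x) \leq \sum_{j=1}^{t} \min\{2j,\,2t-\delta\} = t(t+1)-\sum_{i=0}^{t-1}\max\{\delta-2i,\,0\}. \]
The last sum is at least $\int_0^{\delta/2}(\delta-2y)\,dy=\delta^2/4$. Now apply \eqref{eqn:count}.
\end{proof}

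\subsection{Removing a pair}

The inductive step is in the spirit of the usual proof of Freiman's dimension lemma (see \cite[Chapter 5]{TV06}), where a point off a hyperplane contributes many new sums.

\begin{lemma} \label{lem:remove}
Let $\{u,v\}$ be a removable pair in a set $B$ of size $k$, and let $H=B \setminus \{u,v\}$. Then $\abs{B-B} \geq \abs{H-H}+k-1$.
\end{lemma}

\begin{proof}
Let $f$ be the Freiman homomorphism with $f(u)=1$, $f(v)=-1$, and $f=0$ on $H$. For every $p \neq u$ we have $f(u)-f(p)>0$, so $\abs{u-p} \notin H-H$ by \eqref{eqn:hom}. These $k-1$ differences are distinct, because $u-p=q-u$ would give $0<f(u)-f(p)=f(q)-f(u)<0$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Lemma \ref{lem:light}]
We induct on the even number $k$, the case $k \leq 2$ being trivial. If $B$ has a removable pair, then Lemma \ref{lem:remove} and the inductive hypothesis give $\abs{B-B} \geq (k-2)^2/4+k-1=k^2/4$. So assume that it has none, and let $t$ and $\delta$ be as in Lemma \ref{lem:baseline}. If $t \leq k/2-1$, that lemma gives
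\[ \abs{B-B} \geq \binom{k}{2}-\frac{k}{2}\left(\frac{k}{2}-1\right)=\frac{k^2}{4}. \]
As $k$ is even, we may now assume that $t \geq k/2$. Put $\eps=2-c=2^{-17}$. By lightness, $(2-\eps)t+1 \leq k \leq 2t$, and in particular $\eps t \geq 1$.

\smallskip
\textbf{Case 1} ($\delta \geq t/128$). We have $t(t+1) \leq (1+\eps)t^2$ and
\[ \binom{k}{2}-\frac{k^2}{4}=\frac{(k-1)^2-1}{4} \geq \frac{(2-\eps)^2t^2-\eps^2t^2}{4}=(1-\eps)t^2. \]
Hence Lemma \ref{lem:baseline} gives $\abs{B-B}-k^2/4 \geq \delta^2/4-2\eps t^2 \geq 0$.

\smallskip
\textbf{Case 2} ($\delta<t/128$). Applying Lemma \ref{lem:sort} to a point with $s(x)=2t-\delta$, we find a fan of size at least $t-\delta$. Since $t \geq 1/\eps \geq 32$, Lemma \ref{lem:fan} gives $\abs{B-B} \geq t^2 \geq k^2/4$.
\end{proof}

\section{Differences from a large fan} \label{sec:fans}

It remains to prove Lemma \ref{lem:fan}. Let $\cF$ be the given fan, let $x$ be its top, and write $w_P$ for the bottom of $P \in \cF$. Extend $\cF$ to a basis $\cB$. The number of parallelograms added is $d=t-\abs{\cF} \leq t/128$.

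\subsection{Finding the chains}

A \emph{hit} on $P \in \cF$ is a pair $(Q,y)$, where $Q \in \cB \setminus \{P\}$ and $y$ is a point of $Q$ that is a middle point of $P$. We say that $Q$ \emph{makes} this hit. No two members of $\cF$ share a middle point, so each of the $d$ added parallelograms makes at most four hits. A member of $\cF$ makes at most one, since it can only do so with its bottom. In total there are at most $\abs{\cF}+4d$ hits.

Every $P \in \cF$ is hit. Otherwise, the function with values $1$ and $-1$ at the two middle points of $P$ and $0$ elsewhere would satisfy the equation of every member of $\cB$, and these points would form a removable pair.

Call $P \in \cF$ \emph{thin} if it is hit exactly once. By the last two paragraphs, at most $4d$ members of $\cF$ are not thin, so at least $t-5d$ are thin. The members of $\cF$ that are not thin make at most $4d$ hits, and so do the added parallelograms. Thus the number $m$ of thin parallelograms whose hit is made by another thin parallelogram satisfies
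\begin{equation} \label{eqn:m}
m \geq t-13d \geq \frac{7t}{8}.
\end{equation}

For thin $P$, let $v_P$ be the middle point at which $P$ is hit, and let $u_P$ be the other middle point (either may be the larger). Let $U$ be the set of all the points $u_P$, and let $V$ be the set of the $m$ points $v_P$ at which the hit is made by a thin parallelogram. These sets have the following properties.
\begin{enumerate}[(a)]
\item \label{item:U} Each point $u_P \in U$ lies in no member of $\cB$ other than $P$.
\item \label{item:V} Each point of $V$ lies in exactly two members $P$ and $Q$ of $\cB$. Both are thin, and they can be named so that the point is $v_P=w_Q$.
\end{enumerate}
In particular, $U$ contains no point of $V$, and none of the points $v_P$ or $w_P$ with $P$ thin. Also, $x \notin U \cup V$.

\subsection{Proof of Lemma \ref{lem:fan}}

Define $f \colon B \to \QQ^V$ by first setting $f(v)=\be_v$ for $v \in V$ and $f=0$ outside $U \cup V$, and then setting
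\[ f(u_P)=f(w_P)-f(v_P) \quad \text{for each thin } P. \]
Since $f(x)=0$, this map satisfies the equation of every thin parallelogram. By \ref{item:U} and \ref{item:V}, it vanishes at all points of the other members of $\cB$. So $f$ is a Freiman homomorphism, and by \eqref{eqn:hom} it suffices to find $t^2$ nonzero vectors $f(p)-f(q)$ that are distinct up to sign.

There are at most $t$ thin parallelograms $P$. By \ref{item:V}, exactly $m$ of them have $v_P \in V$, and exactly $m$ have $w_P \in V$. So at least $2m-t$ have both properties. For each such $P$ and each $v \in V \setminus \{w_P\}$, consider
\[ f(v)-f(u_P)=\be_v+\be_{v_P}-\be_{w_P}. \]
The unique negative coordinate of this vector identifies $w_P$, hence $P$ by \ref{item:V}, and hence $v$. This gives at least $(2m-t)(m-1)$ distinct vectors. Each has coordinate sum $1$, so they are also distinct up to sign. The vectors $f(v)-f(v')=\be_v-\be_{v'}$, for $v>v'$ in $V$, have coordinate sum $0$ and provide $\binom{m}{2}$ more.

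By \eqref{eqn:m} and $t \geq 32$, we have $m-1 \geq 27t/32$ and $5m/2-t \geq 19t/16$. Therefore
\[ \abs{B-B} \geq (2m-t)(m-1)+\binom{m}{2}=(m-1)\left(\frac{5m}{2}-t\right) \geq \frac{513}{512}\,t^2 \geq t^2. \]
This proves Lemma \ref{lem:fan}, and with it Theorem \ref{thm:main}. \qed

\end{document}
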